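\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\allowdisplaybreaks[1]

\begin{document}

\title{\textbf{Lot-sizing games: a tight bound on the cost of population monotonicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Production-inventory games with linear costs always have a population monotonic allocation scheme, under which no firm pays more when others join. We determine how much of this property survives economies of scale. Consider an economic lot-sizing game with $T$ periods, concave production costs, and linear holding and backlogging costs. We construct unit prices that never rise when demand grows and that charge every coalition between a fraction $\Omega(1/\log\log T)$ of its optimal cost and that cost itself. They can be computed in polynomial time and give the Owen point when there are no setup costs. We prove that this order is optimal among all population monotonic schemes, even when costs are the same in every period. Finally, if the firms also pool different technologies, the best fraction drops to between $1/T$ and $1/(T-1)$.
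\medskip

\noindent \textit{JEL classification:} C71

\noindent \textit{AMS Subject classification:} 91A12, 90B05

\noindent \textit{Key words:} Lot-sizing games, Production-inventory games, Population monotonic allocation schemes, Cross-monotonic cost sharing, Owen point.
\end{abstract}

\newpage

\section{Introduction}

Firms that need the same good can save money by producing or ordering it together. Much of the saving comes from economies of scale, since a setup that each firm would pay on its own is paid only once by the group. A consortium of this kind usually grows one member at a time, and its members will object to any newcomer whose arrival raises their bills. It therefore needs a way of sharing costs under which nobody pays more when the group becomes larger. Such a rule is a population monotonic allocation scheme, or pmas (Sprumont, 1990).

Guardiola et al. (2009) settled this question for linear costs. Their production-inventory games are totally balanced, and charging each unit of demand its dual price, which gives the Owen point, defines a pmas. Among the topics they left for further research are models with concave costs. The standard model of that kind is the economic lot-sizing problem of Wagner and Whitin (1958) and Zangwill (1969).

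The core of lot-sizing games is well understood. Van den Heuvel et al. (2007) proved that it is nonempty in the presence of setup costs. Chen and Zhang (2016) allowed concave production costs and backlogging and computed a core allocation in polynomial time; see also Gopaladesikan et al. (2012) and Toriello and Uhan (2014). Guardiola et al. (2021) proved total balancedness when firms with setup costs pool different technologies.

Much less is known about population monotonicity. A pmas need not exist, so one asks what fraction of the cost a monotonic scheme can recover. The same question arises in mechanism design, where these schemes are called cross-monotonic and yield group strategyproof mechanisms (Moulin, 1999, Moulin and Shenker, 2001). For metric facility location the answer is $1/3$ (P\'{a}l and Tardos, 2003, Immorlica et al., 2008). Lot-sizing is not a metric problem, because late delivery may cost far more than storage and unit costs vary over time. The closest work to ours is that of Xu and Yang (2009), extended to several levels by Li et al. (2014). They obtain a monotonic scheme with approximate cost recovery by assuming a weak triangle inequality. To our knowledge it has remained open whether a constant fraction can be recovered without such an assumption, and no guarantee better than the elementary $1/T$ was available in terms of the horizon $T$ alone.

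In this paper we show that the best fraction is $\Theta(1/\log\log T)$. Thus no constant fraction can be guaranteed, although the games are totally balanced, and this is so even with stationary costs. On the other hand, the loss is only doubly logarithmic for arbitrary concave production costs and arbitrary linear holding and backlogging costs. The optimal order is attained by unit prices that depend only on aggregate demand and extend those of the Owen point. The situation is very different when technologies are pooled: then the elementary bound $1/T$ is essentially the best possible.

Section \ref{preli} fixes notation. In section \ref{LS} we describe the lot-sizing problem and reduce it, within a constant factor, to a problem of covering intervals. Section \ref{LSG} introduces the games and proves the impossibility results. Section \ref{INT} develops a monotonic way of charging families of intervals. It is used in section \ref{OP} to build the prices and complete the proof of the main theorem. Some open questions close the paper.

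\section{\label{preli}Preliminaries}

A cost game $(N,c)$ consists of a finite set $N$ of players and a cost $c(S)\geq 0$ for each coalition $S\subseteq N$, with $c(\varnothing)=0$. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$.

\begin{definition}
Let $0\leq\alpha\leq 1$. An \emph{$\alpha$-pmas} for $(N,c)$ is a collection of vectors $x^S\in\mathbb{R}^S$, $S\subseteq N$, such that
\[
\alpha\, c(S)\leq x^S(S)\leq c(S)\quad\text{for all }S,\qquad
x_i^S\geq x_i^{S'}\quad\text{for all }i\in S\subseteq S'.
\]
\end{definition}

A $1$-pmas is a pmas. Every $\alpha$-pmas satisfies the core inequalities
\begin{equation}
x^{S'}(S)\leq x^S(S)\leq c(S),\qquad S\subseteq S'. \label{core}
\end{equation}
If $\alpha>0$, dividing by $\alpha$ gives a monotonic scheme that covers all costs and overcharges no coalition by a factor larger than $1/\alpha$.

An \emph{interval} of a finite ordered set is a nonempty set of consecutive elements. A \emph{binary tree} on such a set is a rooted ordered tree whose leaves are its elements, in their order, and whose other nodes have exactly two children. We identify each node with the interval formed by the leaves below it.

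We shall use one classical result, due to Gilbert and Moore (1959). Given positive numbers $n_1,\ldots,n_r$ with sum $n$, one can construct in polynomial time a binary tree on $\{1,\ldots,r\}$ in which leaf $i$ has depth at most $\log_2(n/n_i)+2$.

\section{\label{LS}Lot-sizing problems}

A \emph{technology} over $T\geq 2$ periods is given by:

\begin{itemize}
\item unit holding costs $h_t\geq 0$ and unit backlogging costs $b_t\geq 0$;

\item a finite set $\mathcal{F}$ of \emph{tariffs}, at least one for each period. A tariff $F$ has a period $s_F$, a setup cost $K_F\geq 0$ and a unit cost $p_F\geq 0$.
\end{itemize}

Producing $q\geq 1$ units in period $t$ costs $P_t(q)=\min\{K_F+p_Fq: s_F=t\}$, and $P_t(0)=0$. On a bounded range of integers, every nondecreasing concave function vanishing at $0$ has this form: take the lines through its consecutive values. For bounded demands, a model without backlogging is obtained by making the $b_t$ large. For $d\in\mathbb{Z}_+^T$, let $C(d)$ be the optimal value of
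\begin{eqnarray*}
(LS)\quad &\min& \sum_{t=1}^T\big(P_t(q_t)+h_tI_t+b_tE_t\big)\\
&\mbox{s.t.}& I_0=I_T=E_0=E_T=0,\\
&& I_t-E_t=I_{t-1}-E_{t-1}+q_t-d_t,\quad t=1,\ldots,T,\\
&& q_t,\ I_t,\ E_t\in\mathbb{Z}_+,\quad t=1,\ldots,T.
\end{eqnarray*}

Carrying a unit from period $s$ to period $t$ costs $\delta(s,t)=\sum_{r=s}^{t-1}h_r$ if $s\leq t$, and $\delta(s,t)=\sum_{r=t}^{s-1}b_r$ if $s>t$. We have $\delta(s,t)\leq\delta(s,r)+\delta(r,t)$, with equality when $r$ lies between $s$ and $t$ (ends included). Put $f_F(t)=p_F+\delta(s_F,t)$. Following each unit from its production to its consumption gives, for $d\neq 0$, the familiar facility location form of the problem (Krarup and Bilde, 1977):
\begin{equation}
C(d)=\min_{\varnothing\neq\mathcal{G}\subseteq\mathcal{F}}\Big\{\sum_{F\in\mathcal{G}}K_F+\sum_{t=1}^Td_t\min_{F\in\mathcal{G}}f_F(t)\Big\}. \label{fl}
\end{equation}
In particular, $C$ is nondecreasing and subadditive.

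We next pass to a covering problem, a standard step in location theory (see Kolen, 1983). We may assume that some tariff has zero setup cost. Indeed, adding in period $s_F$ a tariff with setup cost $0$ and unit cost $K_F+p_F$ does not change $(LS)$. Let
\[
y_t^*=\min_{F\in\mathcal{F}}f_F(t),\qquad \bar y_t=\min_{F:\,K_F=0}f_F(t).
\]
When all setup costs vanish, the $y_t^*$ are the dual prices that define the Owen point. A \emph{request} is a pair $(t,r)$ with $y_t^*\leq r<\bar y_t$. Tariff $F$ \emph{covers} it if $f_F(t)\leq r$. The \emph{mass} of a set of requests is the sum over $t$ of $d_t$ times the length of its section at $t$. By (\ref{fl}),
\begin{equation}
C(d)=\sum_{t=1}^Ty_t^*d_t+C'(d), \label{split}
\end{equation}
where $C'(d)$ is the minimum, over all sets of tariffs with positive setup costs, of their total setup cost plus the mass of the requests they leave uncovered. If no setup cost is positive, there are no requests and $C'=0$. We assume otherwise in the rest of this section.

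Tariff $F$ \emph{dominates} $G$ if $f_F(t)\leq f_G(t)$ for all $t$. By the triangle inequality, this is equivalent to $f_F(s_G)\leq p_G$.

\begin{lemma}
\label{line}(a) If $s_G$ lies between $s_F$ and $t$, and $F$ does not dominate $G$, then $f_G(t)<f_F(t)$.

(b) If $s_F\leq s_G$, then $f_F(t)-f_G(t)$ is nondecreasing in $t$.
\end{lemma}
\begin{proof}
For (a), $f_F(t)=f_F(s_G)+\delta(s_G,t)>p_G+\delta(s_G,t)$. For (b), the difference grows by $h_t+b_t$ from $t$ to $t+1$ if $s_F\leq t<s_G$, and otherwise it does not change.
\end{proof}

\medskip
Let $w_j=4^j$, where the \emph{level} $j$ ranges over the integers from the smallest to the largest value of $\lceil\log_4K_F\rceil$ with $K_F>0$. Among the tariffs with $0<K_F\leq w_j$, choose a minimal subset $\Lambda_j$ such that each of those tariffs is dominated by a member of $\Lambda_j$. No member of $\Lambda_j$ dominates another. Hence their periods are distinct and $|\Lambda_j|\leq T$. We order $\Lambda_j$ by period and call its members \emph{sites} of level $j$ and weight $w_j$. Copies of a tariff at different levels are different sites. We write $w(A)$ for the weight of a site $A$, and $w(\mathcal{A})$ for the total weight of a set of sites.

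The sites are arranged in a forest as follows. If $j$ is not the top level, cut $\Lambda_j$ from left to right into \emph{blocks}, each as long as possible subject to being dominated by a single site of $\Lambda_{j+1}$. Choose one such site as the parent of all members of the block. A site then dominates all its descendants. Let $\Lambda_j(A)$ be the set of descendants of $A$ at level $j$, where $A$ counts as its own descendant.

\begin{lemma}
\label{contig}The sites of $\Lambda_j$ that cover a given request are consecutive. So are the sites of $\Lambda_j(A)$, for every site $A$.
\end{lemma}
\begin{proof}
Suppose that $F,F'\in\Lambda_j$ cover $(t,r)$ and that $G\in\Lambda_j$ lies strictly between them. Then $s_G$ lies between $t$ and one of $s_F,s_{F'}$, so $G$ covers the request by lemma \ref{line}(a).

For the second claim it suffices to show that the parent map is nondecreasing. Let $B,B'$ be consecutive blocks with parents $A,A'$, and let $G$ be the first site of $B'$. Then $A'$ dominates $G$ and $A$ does not, so $f_{A'}(s_G)<f_A(s_G)$. If $s_{A'}\leq s_A$, lemma \ref{line}(b) gives $f_{A'}(t)<f_A(t)$ for all $t\leq s_G$. Then $A'$ dominates $B\cup\{G\}$, contrary to the choice of $B$.
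\end{proof}

\medskip
The \emph{level of a request} is the smallest $j$ such that some site of $\Lambda_j$ covers it. Its \emph{interval} consists of all the sites of that level that cover it. For an interval $J$ of some $\Lambda_j$, let $a_{tJ}$ be the length of the set of $r$ for which $(t,r)$ is a request with interval $J$. These numbers and the forest depend only on the technology. The requests with interval $J$ have mass
\[
\mu_J=\sum_{t=1}^Ta_{tJ}d_t .
\]
A set $\mathcal{A}$ of sites \emph{serves} $J\subseteq\Lambda_j$ if $J$ meets $\Lambda_j(A)$ for some $A\in\mathcal{A}$. Define
\[
\widehat C(d)=\min_{\mathcal{A}}\Big\{w(\mathcal{A})+\sum_{J\text{ not served by }\mathcal{A}}\mu_J\Big\}.
\]

\begin{proposition}
\label{reduce}$C'(d)\leq\widehat C(d)\leq 24\,C'(d)$ for all $d$.
\end{proposition}
\begin{proof}
If $\mathcal{A}$ serves $J$, then some member of $\mathcal{A}$ covers all requests with interval $J$. Setup costs do not exceed weights, so the first inequality holds.

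For the second we prove the following claim by induction on the level. For each site $F$ there is a set $\mathcal{A}_F$, of weight at most $6w(F)$, that serves the interval of every request covered by $F$. This suffices, because a tariff with setup cost $K>0$ is dominated by a site of weight less than $4K$.

At the lowest level take $\mathcal{A}_F=\{F\}$. Now let $F\in\Lambda_{j+1}$. Among the sites of $\Lambda_j$ not dominated by $F$, let $F^-$ be the last with period at most $s_F$, and $F^+$ the first with period greater than $s_F$. If one of them does not exist, it is omitted below and imposes no bound on its side. The set $B$ of sites of $\Lambda_j$ strictly between $F^-$ and $F^+$ is dominated by $F$. It meets at most two blocks, since otherwise the second block that it meets could be extended. Let $\mathcal{A}_F$ consist of $F$, the parents of these blocks, $\mathcal{A}_{F^-}$ and $\mathcal{A}_{F^+}$. Its weight is at most $3w_{j+1}+12w_j=6w_{j+1}$.

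Consider a request $(t,r)$ covered by $F$. Its interval is served if its level is $j+1$, or if $F^-$ or $F^+$ covers it. Assume that none of these holds. No site $G\in\Lambda_j$ to the left of $F^-$ covers the request. Otherwise $s_{F^-}$ would lie between $t$ and one of $s_G,s_F$, and $F^-$ would cover it by lemma \ref{line}(a). The same applies to the right of $F^+$. Take any site in the interval of the request. Its ancestor at level $j$ covers the request and so belongs to $B$. The parent of that ancestor is in $\mathcal{A}_F$, which proves the claim.
\end{proof}

\section{\label{LSG}Lot-sizing games}

Suppose that all players in $N$ have access to the same technology and that player $i$ has demand $d^i\in\mathbb{Z}_+^T$. Put $d^S=\sum_{i\in S}d^i$. The game $c(S)=C(d^S)$ is an \emph{economic lot-sizing game} (ELS-game). These games are totally balanced (Chen and Zhang, 2016), but a small example shows that they need not have a pmas.

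\begin{example}
\label{four}Take four periods, each with setup cost $2$, unit cost $0$, holding cost $1$ and backlogging cost $2$. Player $i\in\{1,2,3,4\}$ needs one unit in period $i$. Then
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
S&\{1,2\}&\{2,3\}&\{3,4\}&\{1,2,3\}&\{2,3,4\}\\ \hline
c(S)&3&3&3&5&5\\ \hline
\end{array}
\]
In an $\alpha$-pmas, the last two coalitions give $5\alpha\leq 3+x_3^{\{2,3\}}$ and $5\alpha\leq 3+x_2^{\{2,3\}}$. Adding these inequalities, $\alpha\leq 9/10$.
\end{example}

This is the four-player obstruction that appears in minimum coloring games (Hamers et al., 2014). Coalition $\{2,3\}$ has to divide its cost without knowing which of its members will become costly when others join. The next theorem produces the same uncertainty among $k$ members, in $k$ coalitions at once. The use of a random coalition follows Immorlica et al. (2008).

\begin{theorem}
\label{lower}Let $k\geq 2$ and $T\geq 3k^{2^{k+3}}$. There is an ELS-game with $T$ periods that has no $\alpha$-pmas with $\alpha>22/k$. It has one tariff per period, its costs are the same in all periods, and each player has demand in a single period.
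\end{theorem}
\begin{proof}
Put $M=k^2$, $R=2^{k+1}$, $H=M^{2R}$ and $K=M^{3R}$, so that $T\geq 3H$. Every period has setup cost $K$, unit cost $0$, holding cost $1$ and backlogging cost $K$. The players are the pairs of integers $(t,e)$ with $1\leq t\leq 3H$ and $0\leq e<3R$. Player $(t,e)$ needs $KM^{-e}$ units in period $t$. We measure costs in multiples of $K$. Thus a setup costs $1$, supplying $(t,e)$ from a period $s\leq t$ costs $(t-s)M^{-e}$, and supplying it late costs at least $1$.

Let $x$ be an $\alpha$-pmas. We may assume that $x\geq 0$. Indeed, taking positive parts preserves monotonicity, and by (\ref{core}) the set $S^+$ of members of $S$ with positive shares pays at most $c(S^+)\leq c(S)$.

Let $\Omega=\{H+1,\ldots,3H\}\times\{0,\ldots,2R-1\}$. For $(a,v)\in\Omega$, let $S(a,v)$ be the coalition of the players
\[
z_i(a,v)=(a-iM^v,\ v+2^i),\qquad i=1,\ldots,k.
\]
Producing only in period $a-kM^v\geq 1$ shows that
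\begin{equation}
c(S(a,v))\leq 1+k^2M^{-2}\leq 2. \label{small}
\end{equation}
Choose $(o,B)$ uniformly at random in $\{H+1,\ldots,2H\}\times\{R,\ldots,2R-1\}$, and for $j=1,\ldots,k$ put
\[
v_j=B-2^{j+1},\qquad a_j=o+(j-1)M^{v_j},\qquad S_j=S(a_j,v_j).
\]
The members of $S_j$ are
\[
z_{ij}=z_i(a_j,v_j)=\big(o+(j-1-i)M^{v_j},\ v_j+2^i\big).
\]
Let $S=\bigcup_jS_j$ and $\Delta=\{z_{11},\ldots,z_{kk}\}$. We make three observations.

(i) $c(S\setminus\Delta)\leq 3$. A player $z_{ij}$ with $i<j$ can be supplied from period $o$ at cost at most $kM^{-2}$. If $i>j$, its period lies between $o-kM^{B-4}\geq 1$ and $o$, and its second coordinate is at least $B$. So it can be supplied from period $o-kM^{B-4}$ at cost at most $kM^{-4}$. The total is at most $2+k^3M^{-2}\leq 3$.

(ii) $c(S)\geq c(\Delta)\geq k/2$. The period of $z_{jj}$ is $o-M^{v_j}$, which increases with $j$. For $j\geq 2$ its second coordinate is $v_{j-1}$. Take an optimal plan for $\Delta$ as in (\ref{fl}), so that each player is supplied from one period. If $z_{ii}$ and $z_{jj}$, $i<j$, are supplied on time from the same period, then supplying $z_{jj}$ costs at least $(M^{v_{j-1}}-M^{v_j})M^{-v_{j-1}}\geq 1/2$. Attribute each setup to the first player it supplies on time, if there is one. Then every member of $\Delta$ accounts for a cost of at least $1/2$.

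(iii) $\mathbb{E}\,x^S(\Delta)\leq 8$. For each $j$ the map $(o,B)\mapsto(a_j,v_j)$ is injective. Hence $(a_j,v_j)$ is uniformly distributed on a subset of $\Omega$ with $HR=|\Omega|/4$ elements. By monotonicity, nonnegativity and (\ref{small}),
\[
\mathbb{E}\,x^S(\Delta)\leq\sum_{j=1}^k\mathbb{E}\,x^{S_j}_{z_{jj}}
\leq\frac{4}{|\Omega|}\sum_{(a,v)\in\Omega}\ \sum_{j=1}^kx^{S(a,v)}_{z_j(a,v)}\leq 8 .
\]

Together with (\ref{core}), these observations give $\alpha k/2\leq\mathbb{E}\,x^S(S)\leq 3+8$.
\end{proof}

\medskip
For a given horizon, the largest admissible $k$ is $(1-o(1))\log_2\log_2T$. Hence at most a fraction $(22+o(1))/\log_2\log_2T$ can be guaranteed.

Before proving that this order is attained, we show that a common technology is indispensable. In a \emph{setup-inventory game} (SI-game, Guardiola et al., 2021), player $i$ has its own costs $K_t^i,p_t^i,h_t^i,b_t^i$. A coalition $S$ solves $(LS)$ for the demand $d^S$ with one tariff per period, taking each of the four costs to be the minimum over its members. With zero setup costs these are the production-inventory games, which have a pmas.

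\begin{theorem}
\label{pool}Every SI-game with $T$ periods has a $(1/T)$-pmas. For each $\alpha>1/(T-1)$, some SI-game with $T$ periods has no $\alpha$-pmas.
\end{theorem}
\begin{proof}
Let $c_t(S)$ be the cost to $S$ of meeting only its demand of period $t$. Then $\max_tc_t(S)\leq c(S)\leq\sum_tc_t(S)$. Mark the costs of $S$ with a superscript. If $d_t^S>0$, then
\[
c_t(S)/d_t^S=\min_s\big\{K_s^S/d_t^S+p_s^S+\delta^S(s,t)\big\},
\]
which does not increase with $S$. So $x_i^S=\frac1T\sum_{t:\,d_t^i>0}d_t^i\,c_t(S)/d_t^S$ is a $(1/T)$-pmas.

Now let $m=T-1$, let $M$ be a large integer and put $K=M^{2m+1}$. All players have holding cost $0$ and backlogging cost $K$. Their unit cost is $0$ in period $1$ and $M^{2m-2i}$ in period $i+1$. For $i=1,\ldots,m$ there are two players, $i$ and $i'$. Player $i$ needs $M^{2i}$ units in period $i+1$, and $i'$ has no demand. All setup costs equal $K$, except that $i'$ has setup cost $0$ in period $i+1$.

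Coalition $A=\{1,\ldots,m\}$ has cost $K$. So in any $\alpha$-pmas some $j\in A$ has $x_j^A\leq K/m$. Let $S=N\setminus\{j'\}$. Within $S$, supplying $j$ from period $1$ or $j+1$ requires a setup of cost $K$. Supplying it from a period strictly between these costs at least $KM$, and supplying it late costs at least $K$. Hence $c(S)\geq K$. On the other hand $c(\{i,i'\})\leq K/M$ for all $i$, so (\ref{core}) gives
\[
\alpha K\leq x^S(S)\leq x_j^A+\sum_{i\neq j}c(\{i,i'\})\leq K/m+mK/M .
\]
If $\alpha>1/m$, this fails for large $M$.
\end{proof}

\section{\label{INT}Families of intervals}

By proposition \ref{reduce}, the essential difficulty is to share the cost of choosing points that meet every interval of a family. We shall define a \emph{count}, which grows with the family and estimates the number of points needed, and \emph{charges}, which fall as the family grows and add up to the count within a constant factor. Both are attached to the nodes of a tree, so that they can later be discounted locally.

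Throughout this section we fix a binary tree of height at most $U\geq 1$, and put
\[
L=1+\lceil\log_2U\rceil,\qquad\Gamma=\{1,2,4,\ldots,2^{L-1}\}.
\]
Let $\mathcal{J}$ be a set of intervals of leaves, and let $\nu(\mathcal{J})$ be the largest number of pairwise disjoint members of $\mathcal{J}$. The \emph{top} of an interval is the smallest node containing it. A node is \emph{occupied} if it contains a member of $\mathcal{J}$.

For $g\in\Gamma$, a \emph{$g$-node} is a node whose depth is a multiple of $g$. A $g$-node $u$ is \emph{right-split} at scale $g$ if there are an occupied node $z$, at most $2g$ steps below $u$, and a member of $\mathcal{J}$ that is contained in $u$ and lies entirely to the right of $z$. \emph{Left-split} nodes are defined symmetrically. Let $e_g(u)\in\{0,1,2\}$ be the number of directions in which $u$ is split at scale $g$, with $e_g(u)=0$ if $u$ is not a $g$-node. The count at $u$ is
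\[
\varphi(u,\mathcal{J})=L\cdot\mathbf{1}[u\text{ is the root and }\mathcal{J}\neq\varnothing]+L\,e_1(u)+\sum_{g\in\Gamma}e_g(u).
\]
It is nondecreasing in $\mathcal{J}$ and vanishes at unoccupied nodes. Note that a node with two occupied children has $e_1(u)>0$.

\begin{lemma}
\label{countlow}$\nu(\mathcal{J})\leq 15\sum_u\varphi(u,\mathcal{J})$.
\end{lemma}
\begin{proof}
By monotonicity we may assume that $\mathcal{J}$ is nonempty and that its members are pairwise disjoint. The occupied nodes form a subtree containing the root. The number $n$ of its minimal nodes is at most $1+\sum_ue_1(u)$. Partition this subtree into $n$ downward paths, each ending at a minimal node, and assign each interval to the path that contains its top.

Say that $J$ \emph{touches} a node $v$ if $v$ meets $J$ and is contained in the top of $J$. Each node $v$ is touched by at most three members of $\mathcal{J}$. Indeed, two intervals with the same top intersect, so at most one has top $v$, and each of the others contains an end leaf of $v$.

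Fix a path $P$. At most three of its intervals touch its last node. Let $J$ be any other interval assigned to $P$. The nodes of $P$ that it touches form a segment of $\ell$ nodes, $1\leq\ell\leq U$, which starts at its top and is followed by an occupied node $z$ disjoint from $J$. Choose $g\in\Gamma$ with $\ell\leq g<2\ell$, and let $u$ be the smallest $g$-node containing $J$. Then $z$ is fewer than $2g$ steps below $u$, so $e_g(u)\geq 1$.

For given $P$, $g$ and $u$, the segments obtained in this way have more than $g/2$ nodes each and lie within a set of at most $2g$ nodes of $P$. There are therefore at most $12$ of them. For given $P$ and $g$, the only possible $u$ outside $P$ is the lowest $g$-node above $P$. Consequently
\[
|\mathcal{J}|\leq(3+12L)n+12\sum_{g\in\Gamma}\sum_ue_g(u),
\]
which is at most $15\sum_u\varphi(u,\mathcal{J})$.
\end{proof}

\begin{lemma}
\label{countup}Let $\mathcal{C}$ be a set of nodes, and let $X$ be a set of leaves containing the end leaves of every node in $\mathcal{C}$. Suppose that each member of $\mathcal{J}$ meets $X$ or is contained in a node of $\mathcal{C}$. Then the sum of $\varphi(u,\mathcal{J})$ over the nodes $u$ contained in no node of $\mathcal{C}$ is at most $8L|X|$.
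\end{lemma}
\begin{proof}
We may assume that $\mathcal{J}$, and hence $X$, is nonempty. Call a node a \emph{fork} if it has two children that meet $X$. There are $|X|-1$ forks.

Let $u$ be contained in no node of $\mathcal{C}$, and let it be split at scale $g$, as witnessed by an occupied node $z$ and an interval $J\subseteq u\setminus z$. We claim that there is a fork $v$ with $z\subsetneq v\subseteq u$. Every node of $\mathcal{C}$ that meets $u$ is contained in $u$. If one of them strictly contains $z$, it is such a fork. Otherwise each of them lies in $z$ or in $u\setminus z$. Both of these sets contain a member of $\mathcal{J}$, so both meet $X$. The smallest node containing a point of $X\cap z$ and a point of $X\cap(u\setminus z)$ is then the required fork.

The fork $v$ is fewer than $2g$ steps below $u$, so it arises from at most two $g$-nodes. Hence, for each $g$, the sum of $e_g(u)$ over the nodes in question is at most $4(|X|-1)$. Their total count is at most $L+8L(|X|-1)$.
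\end{proof}

\medskip
We now decide who pays. List the nodes in postorder: left subtree, right subtree, then the node itself. Order all intervals by the position of their tops in this list, breaking ties in a fixed way. We shall use the following property of this order.

\begin{quote}
$(*)$ An interval contained in a node $z$ precedes every interval that is not contained in $z$ and that meets $z$ or lies to its right.
\end{quote}

\noindent Indeed, the top of the latter interval is a proper ancestor of $z$ or lies to the right of $z$.

The \emph{pieces} of a $g$-node $u$ are the nodes exactly $2g$ steps below it, together with the leaves fewer than $2g$ steps below it. They partition $u$. Suppose that $u$ is occupied. Among the members of $\mathcal{J}$ contained in $u$, keep those whose first leaf lies in a piece as far to the right as possible. The first of these in the above order is the \emph{right winner} of $u$ at scale $g$. The \emph{left winner} is defined by the mirror image of this construction, including the order. Each winner is the best member of $\mathcal{J}$ in a fixed ranking of the intervals contained in $u$. It therefore remains the winner when other members are removed.

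A \emph{discount} is a function $\theta$ from the nodes to $[0,1]$ with $\theta(v)\leq\theta(u)$ whenever $v\subseteq u$. For $J\in\mathcal{J}$ and each direction, take the largest $\theta(u)$ over the nodes $u$ that $J$ wins in that direction at scale $g$, or $0$ if there are none. Let $\xi_g(J)$ be the sum of these two numbers. The charge of $J$ is
\[
\xi(J,\mathcal{J},\theta)=L\,\xi_1(J)+\sum_{g\in\Gamma}\xi_g(J).
\]
It is nonincreasing in $\mathcal{J}$ and nondecreasing in $\theta$. The next result is the key step: the constants in it do not depend on $L$ or on the discount.

\begin{proposition}
\label{charge}For every $\mathcal{J}$ and every discount $\theta$,
\[
\frac13\sum_u\theta(u)\varphi(u,\mathcal{J})\leq\sum_{J\in\mathcal{J}}\xi(J,\mathcal{J},\theta)\leq 16\sum_u\theta(u)\varphi(u,\mathcal{J}).
\]
\end{proposition}
\begin{proof}
Each of the three expressions is the integral over $r\in[0,1]$ of its value at the indicator function of $\{u:\theta(u)>r\}$. So we may assume that $\theta$ is the indicator of a nonempty set $Z$ closed under taking ancestors, and that $\mathcal{J}\neq\varnothing$. Put $\eta_g=\sum_{u\in Z}e_g(u)$ and $W_g=\sum_J\xi_g(J)$. Thus $W_g$ is the number of distinct right winners, plus the number of distinct left winners, of nodes of $Z$ at scale $g$. We shall prove that
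\begin{equation}
\tfrac13(1+\eta_g)\leq W_g\leq 4\eta_g+6(1+\eta_1). \label{wg}
\end{equation}
The total charge is $LW_1+\sum_gW_g$ and the total count on $Z$ is $L(1+\eta_1)+\sum_g\eta_g$, so the proposition follows from (\ref{wg}). Fix the scale $g$. By symmetry we discuss only right winners.

\emph{Lower bound.} Let $u$ be right-split, with occupied node $z$, and let $J$ be its right winner. Since $z$ is a union of pieces of $u$, the interval $J$ lies to the right of $z$. By $(*)$ it is preceded by a member $J'\subseteq z$ of $\mathcal{J}$. At any $g$-node at least $2g$ steps above $u$, the intervals $J$ and $J'$ lie in the same piece, so $J$ does not win there. All nodes won by $J$ contain $J$ and thus form a chain. Hence an interval is the right winner of at most two right-split nodes. Adding the two directions gives $W_g\geq\eta_g/2$. The root has a winner in each direction, so $W_g\geq 2$ as well. Therefore $1+\eta_g\leq 3W_g$.

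\emph{Upper bound.} Associate with each right winner the deepest node of $Z$ that it wins. Distinct winners receive distinct nodes. Let $u$ be one of these nodes.

Suppose first that some occupied $z\in Z$ lies exactly $3g$ steps below $u$. Let $u'$ and $z'$ be the nodes $g$ and $2g$ steps below $u$ on the way to $z$. We claim that $e_g(u)+e_g(u')>0$. If not, every member of $\mathcal{J}$ contained in $u$ meets $z'$, and every member contained in $u'$ meets $z$. Then $z'$ is the rightmost piece of $u$ in which a member contained in $u$ starts. By $(*)$, the right winner of $u$ is the first member contained in $z'$. In the same way, the right winner of $u'$ is the first member contained in $z$. But all members contained in $z'\subseteq u'$ meet $z$, so by $(*)$ the two winners coincide. Since $u'\in Z$, this contradicts the choice of $u$. The claim shows that there are at most $2\eta_g$ nodes $u$ of this kind.

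Otherwise, $u$ is fewer than $3g$ steps above a minimal node of the tree formed by the occupied nodes of $Z$. That tree has at most $1+\eta_1$ minimal nodes, and each accounts for at most three $g$-nodes. Altogether there are at most $2\eta_g+3(1+\eta_1)$ right winners, which proves (\ref{wg}).
\end{proof}

\section{\label{OP}Monotonic Owen prices}

We return to the sites and masses of section \ref{LS}. Put
\[
\kappa=\lceil\log_4T\rceil,\qquad U=\lceil\log_2T\rceil+2\kappa+2,\qquad L=1+\lceil\log_2U\rceil,
\]
so that $L=\log_2\log_2T+O(1)$.

For each level $j$ we choose a binary tree $\mathcal{B}_j$ on $\Lambda_j$, of height at most $U$, in which every nonempty $\Lambda_j(A)$ with $A$ of level at most $j+\kappa$ is a node. Such a tree exists. By lemma \ref{contig} these sets give at most $\kappa+1$ successive subdivisions of $\Lambda_j$ into intervals, ending with single sites. Carry out each subdivision by a Gilbert--Moore tree, using the sizes of the parts as weights. The logarithms telescope, and the height is at most $\log_2T+2(\kappa+1)$. These trees do not depend on the demand.

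Two features of $\widehat C$ remain to be handled. The first is that an interval may be left unserved at the price of its mass. We deal with this by sampling, a device used for monotonic cost shares by Leonardi and Sch\"{a}fer (2004) and Gupta et al. (2008). Let $\mathcal{J}_j$ be the random set that contains each interval $J$ of $\Lambda_j$, independently, with probability
\[
\pi_J=\min\{1,\mu_J/w_j\}.
\]
The \emph{load} of a node $u$ of $\mathcal{B}_j$ is $m(u)=w_j\,\mathbb{E}\,\varphi(u,\mathcal{J}_j)$.

The second feature is that one site of high level can serve many intervals of lower levels. We deal with this by discounting. A site $A$ \emph{owns} a node $u$ of $\mathcal{B}_j$ if $u\subseteq\Lambda_j(A)$. If $u$ has owners, they are a lowest one and all its ancestors in the forest. Working upwards in the forest, define
\[
\ell(A)=\sum_{u\text{ with lowest owner }A}m(u)\ +\sum_{A'\text{ child of }A}\min\{w(A'),\ell(A')\}.
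\]
Then put
\[
\theta(u)=\prod_{A\text{ owns }u}\min\Big\{1,\frac{w(A)}{\ell(A)}\Big\},\qquad V(d)=\sum_u\theta(u)m(u),
\]
where $u$ runs over the nodes of all the trees. Here and below, a quotient with denominator $0$ is read as $+\infty$. The function $\theta$ is a discount on each tree, because a smaller node has at least the same owners. It depends on $d$ but is not random.

\begin{lemma}
\label{dp}$\displaystyle V(d)=\min_{\mathcal{A}}\Big\{w(\mathcal{A})+\sum_{u\text{ with no owner in }\mathcal{A}}m(u)\Big\}$.
\end{lemma}
\begin{proof}
Fix a site $A$. Restrict both sides to the nodes owned by $A$, and to the sites descending from $A$, both in the products defining $\theta$ and in the choice of $\mathcal{A}$. We show by induction that both restricted expressions equal $\min\{w(A),\ell(A)\}$. The left one is $\ell(A)$ times the factor $\min\{1,w(A)/\ell(A)\}$. On the right, the best choice containing $A$ costs $w(A)$, and the best choice without $A$ costs $\ell(A)$. Now add over the roots of the forest, and include on both sides the loads of the nodes that have no owner.
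\end{proof}

\begin{proposition}
\label{value}$\widehat C(d)/60\leq V(d)\leq 25L\,\widehat C(d)$.
\end{proposition}
\begin{proof}
\emph{Upper bound.} Let $\mathcal{A}$ attain $\widehat C(d)$. For each level $j$, let $\mathcal{C}_j$ consist of the nonempty sets $\Lambda_j(A)$ with $A\in\mathcal{A}$ of level at most $j+\kappa$. These are nodes of $\mathcal{B}_j$. Let $X_j$ consist of their end leaves, the whole of $\Lambda_j(A)$ for each $A\in\mathcal{A}$ of level greater than $j+\kappa$, and one leaf from each member of $\mathcal{J}_j$ that $\mathcal{A}$ does not serve. An interval that meets a node is contained in it or contains one of its end leaves. Hence lemma \ref{countup} applies to $\mathcal{J}_j$, $\mathcal{C}_j$ and $X_j$. With lemma \ref{dp} it gives
\[
V(d)\leq w(\mathcal{A})+8L\sum_jw_j\,\mathbb{E}|X_j| .
\]
A site of $\mathcal{A}$ of level $r$ contributes to the last sum at most
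\[
2\sum_{j\leq r}w_j+T\sum_{j<r-\kappa}w_j\leq\tfrac83w_r+\tfrac13w_r=3w_r .
\]
An unserved interval $J\subseteq\Lambda_j$ contributes at most $w_j\pi_J\leq\mu_J$. So the sum is at most $3\widehat C(d)$, and $V(d)\leq(1+24L)\widehat C(d)$.

\emph{Lower bound.} Let $\mathcal{A}$ attain the minimum in lemma \ref{dp}. Fix $j$, and let $\mathcal{U}$ be the set of intervals of $\Lambda_j$ not served by $\mathcal{A}$. A node with an owner in $\mathcal{A}$ contains no member of $\mathcal{U}$. By lemma \ref{countlow} and the monotonicity of the count,
\begin{equation}
w_j\,\mathbb{E}\,\nu(\mathcal{J}_j\cap\mathcal{U})\leq 15\,m_j, \label{nu}
\end{equation}
where $m_j$ is the total load of the nodes of $\mathcal{B}_j$ with no owner in $\mathcal{A}$.

Cut $\Lambda_j$ from left to right into windows, closing a window as soon as the members of $\mathcal{U}$ contained in it have total mass at least $w_j$. This leaves $n$ closed windows and a last, possibly empty, window with mass $\mu<w_j$. Buy the last site of each closed window. A member of $\mathcal{U}$ that contains none of these sites lies in the last window, or in a closed window minus its last site. So the weight bought plus the mass still unserved at level $j$ is at most $2nw_j+\mu$.

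A window with mass $\mu'$ contains a member of $\mathcal{J}_j\cap\mathcal{U}$ with probability at least $1-\exp(-\mu'/w_j)\geq\frac12\min\{1,\mu'/w_j\}$. The windows are disjoint, so the left side of (\ref{nu}) is at least $(nw_j+\mu)/2$. Hence $2nw_j+\mu\leq 60m_j$. Adding to $\mathcal{A}$ the sites bought at all levels, we get $\widehat C(d)\leq w(\mathcal{A})+60\sum_jm_j\leq 60V(d)$.
\end{proof}

\medskip
We can now define the prices. For an interval $J$ of $\Lambda_j$ let
\[
\rho_J(d)=\min\Big\{1,\frac{w_j}{\mu_J}\Big\}\ \mathbb{E}\,\xi(J,\mathcal{J}_j\cup\{J\},\theta).
\]
The \emph{monotonic Owen prices} are
\begin{equation}
y_t(d)=y_t^*+\frac{1}{9600L}\sum_Ja_{tJ}\,\rho_J(d),\qquad t=1,\ldots,T, \label{prices}
\end{equation}
where $J$ runs over the intervals of all levels. Without setup costs the sum is empty, and we recover the prices of the Owen point.

\begin{theorem}
\label{upper}For every technology, the prices (\ref{prices}) are nonnegative and have the following properties.

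(a) If $d\leq d'$ componentwise, then $y_t(d)\geq y_t(d')$ for all $t$.

(b) For all $d\in\mathbb{Z}_+^T$,
\[
\frac{C(d)}{2\cdot10^6L}\leq\sum_{t=1}^Ty_t(d)\,d_t\leq C(d).
\]

(c) For rational data, with the tariffs given as a list, $y(d)$ can be computed exactly in polynomial time.
\end{theorem}
\begin{proof}
(a) When $d$ grows, no mass $\mu_J$ and no probability $\pi_J$ decreases. We may therefore couple the samples so that each $\mathcal{J}_j$ can only grow. Hence the loads do not decrease. By induction neither do the numbers $\ell(A)$, so $\theta$ does not increase. Charges are nonincreasing in the family and nondecreasing in the discount. Thus both factors of $\rho_J(d)$ are nonincreasing in $d$.

(b) We have $\mu_J\min\{1,w_j/\mu_J\}=w_j\pi_J$. By independence, $\mathcal{J}_j\cup\{J\}$ is distributed as $\mathcal{J}_j$ conditioned on containing $J$, whenever $\pi_J>0$. Therefore
\[
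Y:=\sum_td_t\sum_Ja_{tJ}\rho_J(d)=\sum_J\mu_J\rho_J(d)=\sum_jw_j\,\mathbb{E}\sum_{J\in\mathcal{J}_j}\xi(J,\mathcal{J}_j,\theta).
\]
Proposition \ref{charge} gives $V(d)/3\leq Y\leq 16V(d)$. By propositions \ref{value} and \ref{reduce},
\[
C'(d)/180\leq Y\leq 16\cdot25\cdot24\,L\,C'(d)=9600L\,C'(d).
\]
Since $180\cdot9600<2\cdot10^6$, the claim follows from (\ref{split}).

(c) The number of levels is polynomial in the input length, and each level has at most $T^2$ intervals. The forest and the trees were constructed explicitly. The lengths $a_{tJ}$ are found by sorting the numbers $f_F(t)$. It remains to evaluate the two kinds of expectation.

To find the probability that $u$ is right-split at scale $g$, sum over the possible values $x$ of the rightmost first leaf of a sampled interval contained in $u$. Given $x$, the node is right-split exactly when some sampled interval lies in a node that is at most $2g$ steps below $u$ and entirely to the left of $x$. This event and the event determining $x$ involve disjoint sets of intervals. The probability of each is a difference of two products of numbers $1-\pi_J$. Left splits are symmetric. This gives the loads and hence $\theta$.

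Finally, fix $J$, a scale and a direction. The interval $J$ wins a node $u\supseteq J$ exactly when no interval ranked above it at $u$ is sampled. So the probability that it wins all the nodes of a given set is again a product of numbers $1-\pi_{J'}$. At most $U+1$ nodes contain $J$. Inclusion--exclusion therefore gives the distribution of the highest node it wins, using at most $2^{U+1}=O(T^2)$ such products. All these numbers have polynomial length.
\end{proof}

\medskip
Let $\alpha(T)$ be the supremum of the numbers $\alpha$ for which every ELS-game with $T$ periods has an $\alpha$-pmas. Our main result follows.

\begin{theorem}
\label{main}$\alpha(T)=\Theta(1/\log\log T)$ as $T\to\infty$. This order is attained in every ELS-game, whatever the number of players, by the scheme
\[
x_i^S=\sum_{t=1}^Ty_t(d^S)\,d_t^i,\qquad i\in S\subseteq N.
\]
\end{theorem}
\begin{proof}
If $S\subseteq S'$ then $d^S\leq d^{S'}$, so the scheme is monotonic by theorem \ref{upper}(a). Moreover $x^S(S)=\sum_ty_t(d^S)d_t^S$. By theorem \ref{upper}(b) the scheme is an $\alpha$-pmas with $\alpha=1/(2\cdot10^6L)$, and $L=\log_2\log_2T+O(1)$. The matching bound is theorem \ref{lower}.
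\end{proof}

\medskip
The scheme also applies when each firm's value for being supplied is private. Offer the current group its shares, remove those who decline, and repeat. For nonnegative monotonic shares this mechanism is group strategyproof (Moulin, 1999, Moulin and Shenker, 2001). With our prices it runs in polynomial time, and no mechanism of this form that never overcharges guarantees a higher order of cost recovery.

\section{\label{COR}Concluding Remarks}

We have determined, up to a constant factor, the fraction of the cost that a population monotonic scheme can recover in lot-sizing. Three classes of totally balanced games turn out to behave very differently. With linear costs the fraction is $1$, even if technologies are pooled (Guardiola et al., 2009). With concave production costs and a common technology it is of order $1/\log\log T$. With setup costs and pooled technologies it is asymptotic to $1/T$. In the second case, unit prices that depend only on aggregate demand achieve the same order as arbitrary schemes.

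The result is asymptotic. We have not tried to optimize the constant in theorem \ref{upper}, and as it stands the guarantee improves on $1/T$ only for very long horizons.

Several questions remain open: (1) the best constants, and the exact value of $\alpha(T)$ for small $T$; (2) whether the order $1/\log\log T$ persists when holding and backlogging costs are also concave; (3) the corresponding bound for production in several stages; and (4) the loss of welfare in the mechanisms induced by these prices.

\begin{thebibliography}{99}

\bibitem{CZ16} Chen, X., Zhang, J., 2016. Duality approaches to economic lot-sizing games. Production Oper. Management 25, 1203--1215.

\bibitem{GM59} Gilbert, E.N., Moore, E.F., 1959. Variable-length binary encodings. Bell System Tech. J. 38, 933--967.

\bibitem{GUZ12} Gopaladesikan, M., Uhan, N.A., Zou, J., 2012. A primal-dual algorithm for computing a cost allocation in the core of economic lot-sizing games. Oper. Res. Lett. 40, 453--458.

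\bibitem{GMP09} Guardiola, L.A., Meca, A., Puerto, J., 2009. Production-inventory games: a new class of totally balanced combinatorial optimization games. Games Econ. Behav. 65, 205--219.

\bibitem{GMP21} Guardiola, L.A., Meca, A., Puerto, J., 2021. Cooperation in lot-sizing problems with heterogeneous costs: the effect of consolidated periods. arXiv:2103.09086.

\bibitem{GST08} Gupta, A., Srinivasan, A., Tardos, \'{E}., 2008. Cost-sharing mechanisms for network design. Algorithmica 50, 98--119.

\bibitem{HMN14} Hamers, H., Miquel, S., Norde, H., 2014. Monotonic stable solutions for minimum coloring games. Math. Programming 145, 509--529.

\bibitem{IMM08} Immorlica, N., Mahdian, M., Mirrokni, V.S., 2008. Limitations of cross-monotonic cost-sharing schemes. ACM Trans. Algorithms 4, Article 24.

\bibitem{K83} Kolen, A., 1983. Solving covering problems and the uncapacitated plant location problem on trees. European J. Oper. Res. 12, 266--278.

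\bibitem{KB77} Krarup, J., Bilde, O., 1977. Plant location, set covering and economic lot size: an $O(mn)$-algorithm for structured problems. In: Numerische Methoden bei Optimierungsaufgaben, Band 3. Birkh\"{a}user, pp. 155--180.

\bibitem{LS04} Leonardi, S., Sch\"{a}fer, G., 2004. Cross-monotonic cost sharing methods for connected facility location games. Theoret. Comput. Sci. 326, 431--442.

\bibitem{LDXZ14} Li, G., Du, D., Xu, D., Zhang, R., 2014. A cost-sharing method for the multi-level economic lot-sizing game. Sci. China Inf. Sci. 57.

\bibitem{M99} Moulin, H., 1999. Incremental cost sharing: characterization by coalition strategy-proofness. Soc. Choice Welfare 16, 279--320.

\bibitem{MS01} Moulin, H., Shenker, S., 2001. Strategyproof sharing of submodular costs: budget balance versus efficiency. Econ. Theory 18, 511--533.

\bibitem{PT03} P\'{a}l, M., Tardos, \'{E}., 2003. Group strategyproof mechanisms via primal-dual algorithms. In: Proc. 44th IEEE Symposium on Foundations of Computer Science, pp. 584--593.

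\bibitem{S90} Sprumont, Y., 1990. Population monotonic allocation schemes for cooperative games with transferable utility. Games Econ. Behav. 2, 378--394.

\bibitem{TU14} Toriello, A., Uhan, N.A., 2014. Dynamic cost allocation for economic lot sizing games. Oper. Res. Lett. 42, 82--84.

\bibitem{HBH07} Van den Heuvel, W., Borm, P., Hamers, H., 2007. Economic lot-sizing games. European J. Oper. Res. 176, 1117--1130.

\bibitem{WW58} Wagner, H.M., Whitin, T.M., 1958. Dynamic version of the economic lot size model. Manage. Sci. 5, 89--96.

\bibitem{XY09} Xu, D., Yang, R., 2009. A cost-sharing method for an economic lot-sizing game. Oper. Res. Lett. 37, 107--110.

\bibitem{Z69} Zangwill, W.I., 1969. A backlogging model and a multi-echelon model of a dynamic economic lot size production system: a network approach. Manage. Sci. 15, 506--527.

\end{thebibliography}
\end{document}
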